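\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\EE{\mathscr{E}}\def\FF{\mathscr{F}}\def\CC{\mathscr{C}}
\def\BB{\mathscr{B}}\def\Al{\mathscr{A}}
\def\fE{\mathfrak{E}}\def\fF{\mathfrak{F}}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\bs{\mathbf{s}}\def\bt{\mathbf{t}}\def\ff{\mathbf{f}}
\def\eps{\varepsilon}
\newcommand{\en}[1]{\mu_{\langle #1\rangle}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title[Negligible paths and D-subspaces]{Negligible paths and regular Dirichlet subspaces}
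\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Sun and Ying characterized the regular Dirichlet subspaces of a local form on an interval by means of effective intervals. We give a characterization for all regular Dirichlet forms, on any state space and with jumps and killing allowed, in which families of paths replace the intervals. We then show that all subspaces are generated by finitely many coordinates when the state space has finite dimension and the form has finite index. This describes all regular subspaces of Brownian motion in $\R^d$. Finally we determine which forms have a proper regular subspace. A symmetric L\'evy process on $\R^d$ has none if and only if it is compound Poisson, or $d=1$ and its paths have finite variation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Regular Dirichlet forms are the analytic counterpart of symmetric Hunt processes; our standard references are \cite{CF12,FOT11}. Let $E$ be a locally compact separable metric space with a Radon measure $m$ of full support, and consider two regular Dirichlet forms $(\EE,\FF)$ and $(\fE,\fF)$ on $L^2(E,m)$. The second is a \emph{regular Dirichlet subspace}, or \emph{D-subspace}, of the first if
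\[
\fF\subset\FF,\qquad \fE(u,v)=\EE(u,v),\quad u,v\in\fF .
\]
It is \emph{proper} if $\fF\ne\FF$. The two basic problems are to characterize the D-subspaces of a form and to decide whether proper ones exist.

Fang, Fukushima and Ying \cite{FFY05} solved both problems for one-dimensional Brownian motion, whose D-subspaces correspond to scale functions with derivative $0$ or $1$. Irreducible diffusions on an interval were treated in \cite{FHY10}. Using the representation by effective intervals from \cite{LY19}, Li, Sun and Ying \cite{LSY} settled the case of all local forms on an interval. There, $\fE$ is a D-subspace of $\EE$ exactly when its effective intervals are coarser, its scale measure has density $0$ or $1$ with respect to that of $\EE$, and the killing measures agree.

Later work allowed certain jumps. Li and Ying \cite{LY23} treated quasidiffusions. Qian, Ying and Zheng \cite{QYZ} showed that the symmetric $\alpha$-stable process on $\R$ has proper D-subspaces if and only if $\alpha\ge1$, and described them for $\alpha>1$. They also related the existence problem for L\'evy processes on $\R$ to the variation of the paths. All these descriptions use the order of the line. For general forms, Li and Ying \cite{LY15} proved that a D-subspace inherits the jumping and killing measures. They also constructed proper D-subspaces of uniformly elliptic diffusions in $\R^d$. The characterization for Brownian motion in dimension $d>1$ is recorded as open in \cite{QYZ}.

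We prove three results. The first, Theorem~\ref{main}, extends the characterization of \cite{LSY} to arbitrary regular Dirichlet forms. Each form has a class of negligible families of paths. We show that $\fE$ is a D-subspace of $\EE$ if and only if every $\fE$-negligible family is $\EE$-negligible and the two forms assign the same energy to functions wherever these coincide. In particular, a D-subspace is determined by its negligible families. A continuous function of $\FF$ belongs to it as soon as it has finite variation along almost every path. Neither absolute continuity nor a bound on the variation has to be assumed.

The second result, Theorem~\ref{finite}, concerns generators. By \cite[\S5.4]{LSY}, a local form on the line has a core of smooth functions of one coordinate. We show that finitely many coordinates suffice if and only if $E$ has finite dimension and the form has finite index in the sense of Hino \cite{Hi10}. Countable systems of coordinates appear in \cite{HRT13}, and a finite system is a hypothesis in \cite{Ke17}. Theorem~\ref{BM} then lists the D-subspaces of $H^1(\R^d)$, describes their continuous elements, and decides when one is contained in another.

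The third result, Theorem~\ref{exist}, says that a proper D-subspace exists if and only if, for some totally disconnected compact set, the functions that are locally constant near it fail to be dense. This is always the case if the strongly local part is nonzero. Theorem~\ref{levy} gives the explicit answer for all symmetric L\'evy processes. In contrast with the line, the rotationally symmetric $\alpha$-stable process in dimension $d\ge2$ has proper D-subspaces for every $\alpha$.

Several tools are borrowed. Negligible families are modelled on those of Fuglede \cite{Fu57}. Approximation by discrete chains comes from analysis on metric spaces; see \cite{Ch99,EB23}. The category argument in Lemma~\ref{patch} is of the kind used for the Denjoy integral \cite{Sa37}. Section~\ref{S4} combines the averaged projections of Federer and Fleming \cite{FF60} with the scheme of the Menger--N\"obeling embedding theorem. In Sobolev spaces, the density of functions that are locally constant near a set belongs to the theory of removable sets \cite{AB50,He74}. On the line, Theorem~\ref{levy} overlaps with \cite{QYZ}, and our proof of non-existence there follows theirs.

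Section~\ref{S2} collects standard facts and defines negligible families. The three results are proved in \S\ref{S3}, \S\ref{S4} and \S\ref{S5}. In \S\ref{S6} we show that conditions on the gradient cannot describe the D-subspaces of $H^1(\R^d)$, and we state what remains open.

\subsection*{Notations}
We write $\EE(u)=\EE(u,u)$, $\EE_1(u)=\EE(u)+\int u^2dm$ and $\Delta u(x,y)=u(x)-u(y)$. Elements of $\FF$ are taken quasi-continuous, and \emph{polar} means of zero capacity. Put
\[
\CC=\FF\cap C_c(E),\qquad \BB=\FF\cap C_0(E),\qquad \|u\|=\EE_1(u)^{1/2}+\|u\|_\infty .
\]
Then $\BB$ is a separable Banach algebra in which $\CC$ is dense. For a finite or infinite sequence of functions, $\EE_1$, $\|\cdot\|^2$ and the energy measure are summed over the components. We often name a D-subspace by its domain.

\section{A review of Dirichlet forms, and negligible paths}\label{S2}

The Beurling--Deny formula reads
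\begin{equation}\label{BD}
\EE(u)=\tfrac12\en{u}(E)+\int(\Delta u)^2dJ+\int u^2dk .
\end{equation}
Here $\en{u}$ is the energy measure of the strongly local part, $J$ is a symmetric Radon measure off the diagonal of $E\times E$, and $k$ is a Radon measure on $E$. We use the following standard facts; see \cite[\S\S1.4, 2.1, 3.2]{FOT11} and \cite[\S4.3]{CF12}.
\begin{itemize}
\item[(F1)] Energy measures charge no polar set, obey the chain rule, and decrease under normal contractions. Moreover $\en{u}=\en{v}$ on $\{u=v\}$, and $\en u=0$ on open sets where $u$ is constant.
\item[(F2)] If $(u_n)$ is $\EE_1$-bounded and converges to $u$ a.e.\ or in $L^2$, then $u\in\FF$ and $\EE_1(u)\le\liminf\EE_1(u_n)$. Suitable convex combinations of the tails of $(u_n)$ converge to $u$ in $\EE_1$.
\item[(F3)] $\CC$ contains cut-off functions and partitions of unity on compact sets. Hence a bounded function of compact support that locally coincides with elements of $\FF$ belongs to $\FF$. Also $J(K\times U^c)<\infty$ if $K$ is compact and $U\supset K$ is open.
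\end{itemize}

\begin{lemma}\label{alg}
Let $\Al\subset\CC$ be an algebra that separates points and vanishes nowhere. Assume $\theta(\Al)\subset\Al$ for all smooth $\theta$ with $\theta(0)=0$. Then the $\EE_1$-closure $\bar\Al$ is a D-subspace, and $\Al$ is $\|\cdot\|$-dense in $\bar\Al\cap C_0(E)$.
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem, $\Al$ is uniformly dense in $C_0(E)$. Composing with functions $\theta$ that vanish near $0$ controls the supports, so $\Al$ is dense in $L^2$. The closure is Markovian by (F2).

Given $u\in\bar\Al\cap C_0(E)$, take $v\in\Al$ with $\|u-v\|_\infty<\eps$, and $w_n\in\Al$ with $w_n\to u-v$ in $\EE_1$. Let $\theta$ be smooth, $1$-Lipschitz, bounded by $2\eps$, and equal to the identity on $[-\eps,\eps]$. By (F2), convex combinations of the functions $v+\theta(w_n)$ tend to $u$ in $\EE_1$. They stay uniformly within $3\eps$ of $u$.
\end{proof}

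A sequence $\ff=(f_j)$ in $\BB$ with $\|\ff\|<\infty$ is a continuous map from $E$ to $\ell^2$.

\begin{lemma}\label{lip}
Let $\|\ff\|<\infty$ and $v\in C_c(E)$. Suppose that every point has a neighbourhood on which $|v(x)-v(y)|\le|\ff(x)-\ff(y)|$. Then $v\in\FF$ and $\en v\le\en\ff$.
\end{lemma}

\begin{proof}
By McShane's extension, $v$ is locally a constant plus $\Phi(\ff)$, where $\Phi$ is $1$-Lipschitz on $\ell^2$ and $\Phi(0)=0$. The function $\Phi(\ff)$ is a pointwise limit of functions $\varphi(f_1,\dots,f_l)$ with $\varphi$ smooth, $\varphi(0)=0$ and $|\nabla\varphi|\le1$. By (F1) and (F2), $\Phi(\ff)\in\FF$ and $\en{\Phi(\ff)}\le\en\ff$. Now apply (F3) and (F1).
\end{proof}

A \emph{path} is a continuous map $\gamma:T\to E$, where $T\subset\R$ is compact and nonempty. Its \emph{gaps} are the bounded components $(a,b)$ of $\R\setminus T$. Across a gap the path jumps from $\gamma(a)$ to $\gamma(b)$. We write $\Var$ for the total variation of a map on $T$.

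\begin{definition}\label{neg}
A \emph{gauge} for $\EE$ is a pair $(\ff,h)$. Here $\ff$ is a sequence in $\BB$ with $\|\ff\|<\infty$, and $h:E\times E\to[0,\infty]$ is a Borel function that vanishes on the diagonal and satisfies $\int h^2dJ<\infty$. The \emph{length} of a path in this gauge is
\[
\ell(\gamma)=\Var(\ff\circ\gamma)+\sum_{\text{gaps }(a,b)}h(\gamma(a),\gamma(b)).
\]
A family of paths is \emph{$\EE$-negligible} if there is a gauge in which all its members have infinite length. A property holds for \emph{$\EE$-a.e.\ path} if it fails only on such a family.
\end{definition}

Countable unions of negligible families are negligible: multiply the gauges by small constants, concatenate the sequences $\ff$, and add the functions $h$. If $J=0$, we may take $h=\infty$ off the diagonal. In that case almost every path extends to a curve that is constant on the gaps, so only curves matter. A description of negligibility by an $L^2$ weight, in the style of Fuglede, appears in \S\ref{SBM}.

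\section{Characterization of D-subspaces}\label{S3}

Denote the terms of \eqref{BD} for the form $\fE$ by $\mathfrak m_{\langle u\rangle}$, $\mathfrak J$ and $\mathfrak k$.

\begin{theorem}\label{main}
Let $(\EE,\FF)$ and $(\fE,\fF)$ be any two regular Dirichlet forms on $L^2(E,m)$. Then $(\fE,\fF)$ is a D-subspace of $(\EE,\FF)$ if and only if both of the following hold.
\begin{itemize}
\item[(1)] Every $\fE$-negligible family of paths is $\EE$-negligible.
\item[(2)] $\mathfrak J=J$, $\mathfrak k=k$, and $\mathfrak m_{\langle u\rangle}=\en v$ on $\{u=v\}$ for all $u\in\fF\cap C_c(E)$ and $v\in\FF\cap C_c(E)$.
\end{itemize}
\end{theorem}

Condition (1) is qualitative, since it is unchanged when either form is multiplied by a positive constant. Condition (2) is symmetric in the two forms. So neither condition suffices alone.

The proof has two parts, each involving only one form. We first show that finite variation along almost every path forces a function to be piecewise in $\FF$. We then put the pieces together.

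\begin{proposition}\label{pieces}
Let $u\in C_c(E)$ have finite variation along $\EE$-a.e.\ path. Then there are countably many $v_j\in\CC$ such that the sets $\{u=v_j\}$ cover $E$ up to a polar set.
\end{proposition}

\begin{proof}
Treating $u^+$ and $u^-$ separately, we may assume $0\le u\le1$. Fix a gauge $(\ff,h)$ such that $\Var(u\circ\gamma)<\infty$ whenever $\ell(\gamma)<\infty$. This property survives when the gauge is enlarged. So we may assume that $\ff$ is injective and, by the Vitali--Carath\'eodory theorem, that $h$ is symmetric and lower semicontinuous. Choose symmetric continuous functions $0\le h_n\uparrow h$ with compact supports off the diagonal. Let $S$ be a compact neighbourhood of $\supp u$. The metric $\rho(x,y)=|\ff(x)-\ff(y)|$ induces the topology of $S$.

\emph{Step 1. For each $x\in S$ there is $L(x)<\infty$ such that}
\begin{equation}\label{ptw}
|u(x)-u(y)|\le L(x)\,\ell(\gamma)\quad\text{for every path $\gamma$ in $S$ from $x$ to any $y$.}
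\end{equation}
Otherwise there are paths $\gamma_j$ in $S$ from $x$ to points $y_j$ with
\[
a_j:=|u(x)-u(y_j)|>2^j\ell(\gamma_j).
\]
Run through $\gamma_j$ and back $\lceil1/a_j\rceil$ times. Since $a_j\le1$, this gives a loop at $x$ of length at most $4\cdot2^{-j}$, along which $u$ has variation at least $2$. Put the $j$th loop in the time interval $[1-2^{1-j},1-2^{-j}]$, and set $\gamma(1)=x$. The diameters of the loops tend to zero, so $\gamma$ is a path. It has finite length, while $\Var(u\circ\gamma)=\infty$. This is a contradiction.

\emph{Step 2. Approximation by chains.} For integers $L,n\ge1$ and $x\in S$, put
\[
v_{L,n}(x)=\inf\Big\{u(x_r)+L\sum_{i=1}^r(\rho+h_n)(x_{i-1},x_i)\Big\}.
\]
The infimum is over all chains $x=x_0,\dots,x_r$ in $S$ with $r\ge0$. Put $v_{L,n}=0$ off $S$. Then $0\le v_{L,n}\le u$, and $|\Delta v_{L,n}|\le L(\rho+h_n)$ on $S\times S$. As $h_n$ vanishes near the diagonal, Lemma~\ref{lip} gives $v_{L,n}\in\CC$. By \eqref{BD},
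\[
\EE_1(v_{L,n})\le\tfrac{L^2}2\en\ff(E)+L^2\!\int(\rho+h)^2dJ+2J(\supp u\times S^c)+\int u^2d(k+m).
\]
This bound is finite and independent of $n$. Let $v_L$ be the increasing limit of $v_{L,n}$ as $n\to\infty$.

We claim that $v_L(x)=u(x)$ if $x\in S$ and $L\ge L(x)$. For each $n$, take a chain from $x$ that attains $v_{L,n}(x)$ to within $1/n$ and has distinct consecutive points. View it as a path $\gamma_n$ on the finite set $T_n\subset[0,2]$ of the partial sums of the numbers $\rho(x_{i-1},x_i)$. Each $\gamma_n$ is $1$-Lipschitz for $\rho$. Along a subsequence, the graphs converge in the Hausdorff metric to the graph of a $1$-Lipschitz path $\gamma:T\to S$. This path runs from $x$ to the limit $y$ of the endpoints, and
\[
\Var(\ff\circ\gamma)\le\max T=\lim_n\max T_n .
\]
Each gap $(a,b)$ of $T$ is the limit of gaps $(a_n,b_n)$ of $T_n$. Since the $h_n$ are continuous and increase to $h$,
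\[
h(\gamma(a),\gamma(b))\le\liminf_n h_n(\gamma_n(a_n),\gamma_n(b_n)).
\]
Finitely many distinct gaps of $T$ correspond to distinct gaps of $T_n$ for large $n$. Therefore $u(y)+L\ell(\gamma)\le v_L(x)$. By \eqref{ptw} the left side is at least $u(x)$, which proves the claim. Thus the sets $\{u=v_L\}$ cover $E$.

\emph{Step 3. Passing to continuous functions.} Fix $L$. By (F2) there are convex combinations $w_n$ of the $v_{L,i}$, $i\ge n$, such that $d_n=w_{n+1}-w_n$ satisfies $\EE_1(d_n)\le16^{-n}$. They converge to $v_L$ everywhere. The functions
\[
v_L^i=w_i+\sum_{n\ge i}\big((-2^{-n})\vee d_n\wedge2^{-n}\big)
\]
belong to $\CC$. Since $\Cp\{|d_n|>2^{-n}\}\le4^{-n}$, the upper limit of these sets is polar. At each point outside it, $v_L=v_L^i$ for large $i$. The countable family $(v_L^i)$ is as required.
\end{proof}

\begin{lemma}\label{patch}
Let $u\in C_c(E)$ and $\int(\Delta u)^2dJ<\infty$. Let countably many closed sets $A_j$ cover $E$ up to a polar set, and let $u=v_j$ on $A_j$ with $v_j\in\CC$. If there is a finite measure $\mu$ such that $\en{v_j}\le\mu$ on $A_j$ for every $j$, then $u\in\FF$.
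\end{lemma}

\begin{proof}
Again we may assume $0\le u\le1$. Take an open set $O\supset E\setminus\bigcup A_j$ with $\Cp(O)\le1$. Let $e$ be its equilibrium potential, so that $0\le e\le1$, $e=1$ a.e.\ on $O$, and $\EE_1(e)=\Cp(O)$. Put
\[
w=(u-e)^+,\qquad w_j=(v_j-e)^+\in\FF .
\]
Let $U$ be the union of the open sets on which $w$ coincides a.e.\ with an element of $\FF$. It contains $O$ and $E\setminus\supp u$. By (F1), the measure $\en w$ is well defined on $U$ and agrees with $\en{w_j}$ on $U\cap A_j$. Hence
\begin{equation}\label{wb}
\en w\le2\mu+2\en e\ \text{ on }U,\qquad \int(\Delta w)^2dJ\le2\int(\Delta u)^2dJ+2.
\end{equation}

Suppose that the compact set $F=E\setminus U$ is nonempty. It is covered by the $A_j$. By Baire's theorem there are $j$ and an open set $B$ with $\emptyset\ne B\cap F\subset A_j$. Choose $\chi\in\CC$ with $0\le\chi\le1$ and $\supp\chi\subset B$, equal to $1$ near some point $x_0\in B\cap F$. Put $z=\chi(w-w_j)$. Then $|z|\le\chi|u-v_j|$, and the right side is a function in $C_c(E)$ that vanishes on $F$. So for $\delta>0$ the function
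\[
z_\delta=z-(-\delta)\vee z\wedge\delta
\]
vanishes outside a compact subset of $U$. It belongs to $\FF$ by (F3). By \eqref{BD}, \eqref{wb} and the product rule,
\[
\EE_1(z_\delta)\le\tfrac12\en z(U)+\int(\Delta z)^2dJ+\int z^2d(k+m)<\infty .
\]
Now (F2) gives $z\in\FF$. But $w=z+w_j$ near $x_0$, which contradicts $x_0\notin U$.

Thus $U=E$ and $w\in\FF$. By \eqref{wb}, $\EE_1(w)$ is bounded independently of $O$. As $\Cp(O)\to0$ we have $w\to u$ in $L^2$, so $u\in\FF$ by (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\fF$ be a D-subspace. By \cite[Theorem~2.1]{LY15}, we have $\mathfrak J=J$, $\mathfrak k=k$ and $\mathfrak m_{\langle u\rangle}=\en u$ for $u\in\fF\cap C_c(E)$. Then (2) follows from (F1). Every gauge for $\fE$ is a gauge for $\EE$, which gives (1).

Conversely, assume (1) and (2), and let $u\in\fF\cap C_c(E)$. The gauge $(u,0)$ shows that $u$ has finite variation along $\fE$-a.e.\ path, hence along $\EE$-a.e.\ path. Take the functions $v_j$ of Proposition~\ref{pieces}. By (2), Lemma~\ref{patch} applies with $A_j=\{u=v_j\}$ and $\mu=\mathfrak m_{\langle u\rangle}$. So $u\in\FF$. Now (2) with $v=u$ gives $\EE(u)=\fE(u)$. Since $\fE$ is regular and $\EE$ is closed, both conclusions extend to all $u\in\fF$.
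\end{proof}

\begin{corollary}\label{member}
Let $(\fE,\fF)$ and $(\fE',\fF')$ be D-subspaces of $(\EE,\FF)$.
\begin{itemize}
\item[(1)] A function $u\in\BB$ belongs to $\fF$ if and only if it has finite variation along $\fE$-a.e.\ path.
\item[(2)] $\fF\subset\fF'$ if and only if every $\fE$-negligible family is $\fE'$-negligible.
\end{itemize}
\end{corollary}

\begin{proof}
Necessity in (1) is clear. For sufficiency, replace $u$ by $u-(-\delta)\vee u\wedge\delta$, so that $u\in\CC$. Apply Proposition~\ref{pieces} and Lemma~\ref{patch} to the form $\fE$, with $\mu=\en u$, and let $\delta\to0$. For (2), note that by (F1) any two D-subspaces of one form satisfy condition (2) of Theorem~\ref{main}.
\end{proof}

\begin{remark}
We indicate how the conditions of \cite[Theorem~3.1]{LSY} reappear. Let both forms be strongly local on $\R$, with scale measures $\lambda_s$ for $\EE$ and $\lambda_{\mathfrak s}$ for $\fE$. A segment traversed once is non-negligible exactly when it lies in an effective interval. Indeed, in that case the Cauchy--Schwarz inequality bounds its length in every gauge. Otherwise the representation of \cite{LY19} provides a function in $\CC$ of infinite variation on it. So (1) makes the effective intervals of $\fE$ coarser than those of $\EE$. Condition (2), with $u=v$ locally equal to a scale function of $\fE$, reads $\lambda_{\mathfrak s}=(d\lambda_{\mathfrak s}/d\lambda_s)^2\lambda_s$. This says that the density is $0$ or $1$.
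\end{remark}

\section{D-subspaces generated by scale maps}\label{S4}

A \emph{scale map} with $N\le\infty$ components is a sequence $\bs=(s_i)_{i=1}^N$ in $\BB$ which, as a map on $E$, is injective and nowhere zero. Let $\CC_\bs$ consist of the functions $\varphi(s_1,\dots,s_l)$, where $l\le N$ is finite and $\varphi\in C^\infty(\R^l)$ vanishes near $0$. By Lemma~\ref{alg}, its $\EE_1$-closure $\FF^\bs$ is a D-subspace. By (F2), $\FF^\bs$ contains $\varphi(s_1,\dots,s_l)$ for every Lipschitz $\varphi$ with $\varphi(0)=0$.

Every D-subspace $\fF$ is of this form with $N=\infty$: take for $\bs$ a dense sequence in $\fF\cap C_0(E)$. We now determine when $N$ can be finite.

\subsection{Finitely many coordinates}

The \emph{index} of $\EE$ \cite{Hi10} is the least $p\le\infty$ with the following property. For every finite family $f=(f_i)$ in $\FF$, the matrix $(d\en{f_i,f_j}/d\en f)$ has rank at most $p$, $\en f$-almost everywhere. The index of a D-subspace is at most that of the form.

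\begin{theorem}\label{finite}
Let $n$ be the covering dimension of $E$ and $p$ the index of $\EE$. There is a scale map $\bs$ with finitely many components and $\FF^\bs=\FF$ if and only if $n$ and $p$ are finite. In that case the D-subspaces of $\FF$ are exactly the spaces $\FF^\bs$ given by scale maps with
\[
N=2(n+p)+9
\]
components.
\end{theorem}

We need an estimate for fast oscillations. For a Lipschitz function $\Phi$ on $\T^l=\R^l/\Z^l$ and $g\in\BB^l$, put $\Phi_{\delta,\tau}(g)=\delta\,\Phi(g/\delta+\tau)$.

\begin{lemma}\label{osc}
For $w\in\BB$,
\[
\int_{\T^l}\EE_1\big(w\,\Phi_{\delta,\tau}(g)\big)\,d\tau\le8\|\Phi\|_{H^1(\T^l)}^2\Big(\int w^2d\en g+R_\delta\Big).
\]
Here $R_\delta=\delta^2\EE_1(w)+\|w\|_\infty^2\int(|\Delta g|\wedge\delta)^2dJ$ does not depend on $\Phi$ and tends to $0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
By mollification, (F2) and Fatou's lemma, we may take $\Phi$ smooth. Apply the product rule to each term of \eqref{BD}, and the chain rule to the local term. The $\tau$-averages of $\Phi(\cdot+\tau)^2$ and $|\nabla\Phi(\cdot+\tau)|^2$ are $\|\Phi\|_2^2$ and $\|\nabla\Phi\|_2^2$. The average of $(\Delta\Phi_{\delta,\tau}(g))^2$ is at most $\min\{\|\nabla\Phi\|_2^2|\Delta g|^2,\,4\delta^2\|\Phi\|_2^2\}$. These three facts give the inequality. Finally, $R_\delta\to0$ by dominated convergence.
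\end{proof}

Call a subset of $\R^M$ \emph{$D$-flat} if it lies in finitely many affine subspaces of dimension at most $D$.

\begin{lemma}\label{flat}
Let $D=n+p+4<M$. The maps with $D$-flat range are dense in $\BB^M$.
\end{lemma}

\begin{proof}
It suffices to approximate $f\in\CC^M$.

\emph{Step 1. Given $\eps>0$, there are $f'\in\CC^M$ and an open set $U$ with compact complement such that $\|f'-f\|<\eps$, $f'(U)$ is $p$-flat, and $\en{f'}(E\setminus U)<\eps$.}

Write $\mu=\en f$ and let $\theta,\eta\in(0,1)$. The density matrix of $f$ has trace one and rank at most $p$. The linear maps $R:\R^M\to\R^{M-p}$ with $RR^*=I$ form a compact set. Hence there are finitely many such maps $R_i$, and disjoint compact sets $A_i$, with
\[
\mu\Big(E\setminus\bigcup A_i\Big)<\eta,\qquad \en{R_if}(A_i)\le\eta\,\mu(A_i).
\]
Take cut-off functions $\chi_i\in\CC$ with values in $[0,1]$ and disjoint supports, such that $\chi_i=1$ on an open set $U_i\supset A_i$. Then
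\[
\sum_i\int\chi_i^2\,d\en{R_if}\le\eta(1+\mu(E)).
\]
Let $\kappa:\R\to\R$ be continuous, zero on $[0,1-\theta]$ and affine on $[1-\theta,1]$, with $\kappa(t+1)=\kappa(t)+1$. Define the periodic map $\Phi(y)=(\kappa(y_l)-y_l)_{l\le M-p}$, and put
\[
f'=f+\sum_i\chi_i\,R_i^*\,\Phi_{\delta,\tau}(R_if).
\]
Let $U_i'$ be the open subset of $U_i$ on which all coordinates of $R_if/\delta+\tau$ lie in $(0,1-\theta)+\Z$. On $U_i'$ the map $R_if'$ takes finitely many values. Thus $f'(U)$ is $p$-flat for $U=\bigcup U_i'\cup(E\setminus\supp f')$.

The $\tau$-average of $\mu(E\setminus U)$ is at most $\eta+M\theta\mu(E)$. By \eqref{BD}, functions with disjoint supports satisfy $\EE_1(\sum w_i)\le2\sum\EE_1(w_i)$. So by Lemma~\ref{osc}, the average of $\EE_1(f'-f)$ is at most
\[
C_{M,\theta}\,\eta(1+\mu(E))+o(1)\qquad(\delta\to0).
\]
Also $\|f'-f\|_\infty=O(\delta)$, and $\en{f'}(E\setminus U)\le2\mu(E\setminus U)+4\EE(f'-f)$. Choose $\theta$, $\eta$ and $\delta$ small, in this order. Then choose $\tau$ so that both averaged quantities are small.

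\emph{Step 2.} Rename $f'$ as $f$. Take $\chi\in\CC$ with $0\le\chi\le1$, $\chi=1$ on $E\setminus U$, and $\int\chi^2d\en f<\eps$. Cover $E$ by finitely many open sets on which $f$ oscillates by less than $\eps$, with at most $n+1$ of them through any point. Pick a point $x_l$ in each set, and a subordinate partition of unity $(\phi_l)\subset\CC$ on $\supp\chi$. Put $c=\sum\phi_lf(x_l)$. On $\supp\chi$ we have $|c-f|<\eps$, and $c$ has $n$-flat range there.

For $y\in\R^M$, let $r(y)$ be the third smallest of the numbers $\operatorname{dist}(y_l,\Z)$. The function $r$ is periodic and $1$-Lipschitz, and the set $\{r<t\}\subset\T^M$ has measure $O(t^3)$. Where $r>0$, define $\Psi$ by
\[
\Psi_l(y)=j+\tfrac12\Big((-1)\vee\frac{y_l-j}{r(y)}\wedge1\Big)\qquad\text{if } j\in\Z,\ |y_l-j|\le\tfrac12 .
\]
All but at most two coordinates of $\Psi(y)$ lie in $\frac12+\Z$. Hence $\Psi$ maps bounded sets to $2$-flat sets. The map $\Psi-\mathrm{id}$ is periodic and bounded. It is locally Lipschitz on $\{r>0\}$, with gradient $O(1/r)\in L^2(\T^M)$.

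For $0<\sigma<1$ put $\zeta=(2-r/\sigma)^+\wedge1$, so that $\|\zeta\|_{H^1}^2=O(\sigma)$. Then $\Theta=(1-\zeta)(\Psi-\mathrm{id})$ is Lipschitz, and $\|\Theta\|_{H^1}\le C_M$ uniformly in $\sigma$. Define
\[
f''=f+\chi\,\Theta_{\delta,\tau}(f)+\chi\,\zeta(f/\delta+\tau)\,(c-f).
\]
With $Z=\zeta(f/\delta+\tau)$ and $P=\delta(\Psi(f/\delta+\tau)-\tau)$, this reads
\[
f''=(1-\chi)f+\chi(1-Z)P+\chi Zc .
\]
Where their coefficients are nonzero, $f$, $P$ and $c$ take values in a $p$-flat, a $2$-flat and an $n$-flat set respectively. The coefficients add up to one. So the range of $f''$ is $(p+2+n+2)$-flat.

By Lemma~\ref{osc}, the $\tau$-average of $\EE_1(\chi\Theta_{\delta,\tau}(f))$ is at most $C_M(\eps+o(1))$ as $\delta\to0$, uniformly in $\sigma$. For fixed $\delta$, the same lemma shows that the average of $\EE_1(\chi Z(c-f))$ is $O(\sigma)$. Finally $|f''-f|\le\eps+O(\delta)$. Choosing $\delta$, then $\sigma$, then $\tau$, we obtain $\|f''-f\|\le C_M(\eps+\sqrt\eps)$.
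\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
A scale map with $N<\infty$ extends to a continuous injection of the one-point compactification of $E$ into $\R^N$. Hence $n\le N$. By the chain rule, density matrices of families in $\CC_\bs$ have rank at most $N$. This bound passes to $\EE_1$-limits, because the densities converge in $L^1$ of a dominating measure. So $\FF^\bs=\FF$ implies $p\le N$.

Conversely, let $n,p<\infty$, $D=n+p+4$ and $N=2D+1$. For $u\in\BB$ and $\eps>0$, put
\[
G(u,\eps)=\{g\in\BB^N:\ \|\varphi(g)-u\|<\eps\text{ for some }\varphi\in C^\infty(\R^N),\ \varphi(0)=0\}.
\]
This set is open. Indeed, $\varphi(g)-\varphi(g')=\sum_i(g_i-g_i')\varphi_i(g,g')$ with smooth $\varphi_i$, so the map $g\mapsto\varphi(g)$ is continuous.

It is also dense. Given $f\in\BB^N$, use Lemma~\ref{flat} to approximate $(f,u)$ by $(f',u')$ with $D$-flat range. Let $X\subset\R^{N+1}$ be this range together with $0$. Then $X-X$ lies in finitely many linear subspaces of dimension at most $2D+1=N$. Choose a small $\xi\in\R^N$ such that $(-\xi,1)$ lies in none of them. The map $(y,t)\mapsto y+t\xi$ is injective on each of these subspaces, hence bi-Lipschitz on $X$. So $g=f'+u'\xi$ is close to $f$, and $u'=\Phi(g)$ for a Lipschitz function $\Phi$ with $\Phi(0)=0$. Mollifying $\Phi$ and using (F2), we see that $g\in G(u,\eps)$.

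By Baire's theorem and the separability of $\BB$, there is $\bs\in\BB^N$ for which the functions $\varphi(\bs)$ are dense in $\BB$. Then $\bs$ is a scale map and $\FF^\bs=\FF$. The argument uses only that the index is at most $p$, so it applies to every D-subspace.
\end{proof}

\subsection{Brownian motion}\label{SBM}

Let $\FF=H^1(\R^d)$ and $\EE(u)=\frac12\int|\nabla u|^2dx$. For a scale map $\bs$ with $N<\infty$, fix a Borel version of its Jacobian matrix $D\bs$. An \emph{$\bs$-curve} is a continuous map $\gamma:[0,1]\to\R^d$ such that $\bs\circ\gamma$ is Lipschitz. It need not be rectifiable. A \emph{weight} is a square integrable Borel function $g:\R^d\to(0,\infty]$. With the conventions $\inf\emptyset=\infty$ and $0\cdot\infty=0$, put
\[
|\dot\gamma|_\bs(t)=\inf\{|v|: D\bs(\gamma(t))v=(\bs\circ\gamma)'(t)\},\qquad
L_{\bs,g}(\gamma)=\int_0^1g(\gamma(t))\,|\dot\gamma|_\bs(t)\,dt .
\]

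\begin{theorem}\label{BM}
The D-subspaces of $H^1(\R^d)$ are exactly the spaces $\FF^\bs$, where $\bs:\R^d\to\R^{4d+9}\setminus\{0\}$ is injective with components in $H^1\cap C_0$. For two such maps $\bs$ and $\bt$, the following hold.
\begin{itemize}
\item[(1)] A function $u\in H^1\cap C_0$ lies in $\FF^\bs$ if and only if there is a weight $g$ such that $\Var(u\circ\gamma)<\infty$ for every $\bs$-curve with $L_{\bs,g}(\gamma)<\infty$.
\item[(2)] $\FF^\bt\subset\FF^\bs$ if and only if there is a weight $g$ such that $\bt\circ\gamma$ is rectifiable for every $\bs$-curve with $L_{\bs,g}(\gamma)<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{finite} with $n=p=d$. Part (2) follows by applying (1) to the components of $\bt$.

Let $u\in\FF^\bs\cap C_0$. By Lemma~\ref{alg}, $u=\sum\varphi_j(\bs)$ with $\varphi_j$ smooth and $\sum\|\varphi_j(\bs)\|<\infty$. For the weight $g=e^{-|x|}+\sum|D\bs^T\nabla\varphi_j(\bs)|$, the chain rule gives $\Var(u\circ\gamma)\le L_{\bs,g}(\gamma)$.

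For the converse, ``almost every'' refers to the form on $\FF^\bs$. After filling gaps and reparametrizing, almost every path is an $\bs$-curve. By Corollary~\ref{member}, it suffices to show that $L_{\bs,g}(\gamma)<\infty$ for almost every $\bs$-curve. Write $w=(\bs\circ\gamma)'$.

\emph{Claim.} Let $a:\R^d\to\R^N$ be Borel with $D\bs^Ta\in L^2$, and let $\eps>0$. There is a sequence $\ff$ in $\FF^\bs\cap C_0$ such that
\[
\|\ff\|\le C\|D\bs^Ta\|_2+\eps,\qquad \int_0^1|a(\gamma)\cdot w|\,dt\le\sqrt2\Var(\ff\circ\gamma)
\]
for all $\bs$-curves, where $C$ is an absolute constant.

To prove it, partition $\R^d$ into Borel sets $B_j$ with $|a-\xi_j|\le\eta$ on $B_j$, where $\xi_j\in\R^N$. Put $u_j=\xi_j\cdot\bs$. Choose open sets $W_j\supset B_j$ with $\int_{W_j\setminus B_j}|\nabla u_j|^2\le\eta2^{-j}$. Since $\bs$ is a topological embedding, there are $\chi_{jl}\in\CC_\bs$ with $\sum_l\chi_{jl}^2=1_{W_j}$. Let $\ff$ consist of $\eta\bs$ and the real and imaginary parts of all the functions
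\[
F_{jl}=\delta_{jl}\,\chi_{jl}\exp(iu_j/\delta_{jl}).
\]
We have $|\nabla F_{jl}|^2=\chi_{jl}^2|\nabla u_j|^2+\delta_{jl}^2|\nabla\chi_{jl}|^2$. This gives the norm bound when $\eta$ and the $\delta_{jl}$ are small enough. The same identity holds for derivatives along $\gamma$. So at almost every time with $\gamma(t)\in B_j$,
\[
|(\ff\circ\gamma)'|^2\ge(\xi_j\cdot w)^2+\eta^2|w|^2\ge\tfrac12|a(\gamma)\cdot w|^2 .
\]
This proves the claim.

Consequently $\int|a(\gamma)\cdot w|\,dt$ is finite for almost every $\bs$-curve. If $D\bs^Ta=0$ a.e., then the integral even vanishes for almost every $\bs$-curve. To see this, apply the claim to $ja$ with $\eps=2^{-j}$ for $j\ge1$, and concatenate the sequences.

Use the latter fact for the rows of $1_{\{g=\infty\}}I$, and for the rows of the orthogonal projection onto $(\operatorname{ran}D\bs)^\perp$. It follows that, for almost every curve and almost every $t$, we have $w=0$ where $g(\gamma)=\infty$, and $|\dot\gamma|_\bs=|D\bs^+(\gamma)w|$. Here $D\bs^+$ is the Moore--Penrose inverse. Each row $a$ of $g1_{\{g<\infty\}}D\bs^+$ satisfies $|D\bs^Ta|\le g$. Hence $L_{\bs,g}(\gamma)<\infty$ for almost every $\bs$-curve.
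\end{proof}

\section{Existence of proper D-subspaces}\label{S5}

\subsection{A general criterion}

For a totally disconnected compact set $K\subset E$, let $\CC_K$ consist of the functions in $\CC$ that are locally constant on a neighbourhood of $K$. Relatively clopen subsets separate the points of $K$, so Lemma~\ref{alg} applies. Thus the closure $\FF_K$ of $\CC_K$ is a D-subspace.

\begin{theorem}\label{exist}
A regular Dirichlet form has a proper D-subspace if and only if $\FF_K\ne\FF$ for some totally disconnected compact set $K$. This is always the case if its strongly local part is nonzero.
\end{theorem}

\begin{proof}
Suppose $\mu=\en u\neq0$ for some $u\in\FF$. Take a countable base of $E$ consisting of balls with $\mu$-null boundaries. From a compact set of positive measure, remove sufficiently small open neighbourhoods of these boundaries. What remains is a totally disconnected compact set $K$ with $\mu(K)>0$. Every $v\in\FF_K$ has $\en v(K)=0$, so $u\notin\FF_K$.

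It remains to find $K$ when the strongly local part vanishes and $\fF$ is a proper D-subspace. Consider functionals on $\BB$ of the form
\begin{equation}\label{T}
T(v)=\int q\,\Delta v\,dJ+\int v\,d\beta,\qquad q\in L^2(J),\quad |\beta|(E)<\infty .
\end{equation}
If $\phi$ is a constant plus an element of $\CC$, put $(\phi T)(v)=T(\phi v)$. Since $\Delta(\phi v)=\phi(x)\Delta v+v(y)\Delta\phi$, this functional again has the form \eqref{T}, and
\begin{equation}\label{phiT}
\|\phi T\|_{\BB^*}\le\|\phi(x)q\|_{L^2(J)}+\int|\phi|\,d|\beta|+\int|q|\,|\Delta\phi|\,dJ .
\end{equation}
Fix $\theta\in C_c^\infty(\R)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. For $f\in\CC$ put $\phi_{t,\delta}=\theta((f-t)/\delta)$. Then
\[
\int_\R\phi_{t,\delta}\,dt\le C\delta,\qquad\int_\R|\Delta\phi_{t,\delta}|\,dt\le C(|\Delta f|\wedge\delta).
\]
As $q\,\Delta f\in L^1(J)$, the integral of the right side of \eqref{phiT} over $t$ in a bounded interval tends to $0$ with $\delta$. Therefore:
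\begin{equation}\label{cut}
\text{in every interval there is $t$, and some $\delta>0$, with $\|\phi_{t,\delta}T\|_{\BB^*}<\eps$,}
\end{equation}
whatever $\eps>0$ is given.

Take $w\in\FF\setminus\{0\}$ that is $\EE_1$-orthogonal to $\fF$. Choose $\chi\in\fF\cap C_c(E)$ such that $T_0(v)=\EE_1(w,\chi v)$ is not identically zero. Then $T_0$ has the form \eqref{T} and annihilates $\fF\cap C_0(E)$. Enumerate the pairs $(f_i,I_i)$ made of a function from a countable point-separating subset of $\fF\cap C_c(E)$ and a rational interval. By \eqref{cut}, we can choose inductively $t_i\in I_i$ and $\delta_i>0$ such that
\[
\phi_i=\theta((f_i-t_i)/\delta_i),\qquad T_i=(1-\phi_i)T_{i-1}
\]
satisfy $\|T_i-T_{i-1}\|_{\BB^*}<2^{-i-1}\|T_0\|_{\BB^*}$. The limit $T$ is nonzero. It annihilates $\fF\cap C_0(E)$, because this space is stable under multiplication by the $\phi_i$. Put
\[
K=\supp\chi\setminus\bigcup_i\{|f_i-t_i|<\delta_i\}.
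\]
No set $f_i(K)$ contains an interval, so the compact set $K$ is totally disconnected.

If $v\in\CC$ vanishes near $K$, then $\chi v\prod_{i\le l}(1-\phi_i)=0$ for large $l$, by compactness. Hence $T(v)=0$. Each $v\in\CC_K$ agrees near $K$ with a linear combination of cut-off functions from $\fF$. So $T$ annihilates $\CC_K$, and by Lemma~\ref{alg} it annihilates $\FF_K\cap C_0(E)$. Since $T\ne0$, we conclude that $\FF_K\ne\FF$.
\end{proof}

\subsection{L\'evy processes}

A symmetric L\'evy process on $\R^d$ has exponent
\[
\psi(\xi)=\tfrac12\langle S\xi,\xi\rangle+\int(1-\cos\langle\xi,y\rangle)\,\nu(dy).
\]
Its form is $\EE(u)=\int|\hat u|^2\psi\,d\xi$, with core $C_c^\infty(\R^d)$ and jump part $\frac12\iint(u(x+y)-u(x))^2\nu(dy)\,dx$. The norm of $g\in L^2$ in the dual space $\FF^*$ is given by
\[
\|g\|_*^2=\int\frac{|\hat g|^2}{1+\psi}\,d\xi\le\|g\|_2^2 .
\]

\begin{theorem}\label{levy}
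This form has no proper D-subspace if and only if $S=0$ and
\[
\int(|y|\wedge1)\,\nu(dy)<\infty\quad\text{when }d=1,\qquad\nu(\R^d)<\infty\quad\text{when }d\ge2 .
\]
\end{theorem}

We first show that, when the condition on $\nu$ fails, mass can be moved between two disjoint connected sets at arbitrarily small cost.

\begin{lemma}\label{bridge}
Suppose that $S=0$ and that the condition on $\nu$ in Theorem~\ref{levy} fails. Let $R$ be a closed box with opposite faces $F^+$ and $F^-$, and let $\eps>0$. Then there are disjoint compact connected sets $Z^\pm$ with $F^\pm\subset Z^\pm\subset F^\pm\cup\operatorname{int}R$, and a function $\beta\in L^2$ vanishing off $Z^+\cup Z^-$, such that
\[
\int_{Z^\pm}\beta\,dx=\pm1,\qquad\|\beta\|_*<\eps .
\]
\end{lemma}

\begin{proof}
Let $d=1$, $R=[a,b]$, $F^+=\{a\}$ and $a<c<b$. We claim that $\|\sigma'\|_*$ can be arbitrarily small for $\sigma\in C_c^\infty(a,b)$ with $\sigma(c)=1$. If not, the Hahn--Banach theorem gives $v\in\FF$ with $\sigma(c)=\int v\sigma'$ for all $\sigma\in C_c^\infty(a,b)$. Then $v+1_{(c,\infty)}$ is constant on $(a,b)$. So $\int(v(x+y)-v(x))^2dx\ge|y|$ for small $|y|$, and $\EE(v)=\infty$, a contradiction. After a change that is small in $H^1$, we have $\sigma=1$ on an interval $[c-\eta,c+\eta]$. Take $\beta=\sigma'$, $Z^+=[a,c-\eta]$ and $Z^-=[c+\eta,b]$.

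Let $d\ge2$. Since $\nu$ is infinite, there are $\xi_j\to\infty$ with $\psi(\xi_j)\to\infty$. As $\sqrt\psi$ is subadditive, $\psi(\xi\pm\xi_j)\to\infty$ for each $\xi$. Fix a nonzero $\phi\ge0$ in $C_c^\infty(\operatorname{int}R)$, and put $g_j=\phi\cos\langle\xi_j,\cdot\rangle$. By dominated convergence, $\|g_j\|_*\to0$. Also $\int g_j\to0$ and $\int|g_j|\to\frac2\pi\int\phi$. Approximate $g_j$ in $L^2$ and normalize. This gives a step function $\beta$, carried by finitely many disjoint closed cubes in $\operatorname{int}R$, with $\int\beta^+=\int\beta^-=1$ and $\|\beta\|_*<\eps$.

Join the cubes where $\beta>0$ to $F^+$, and the other cubes to $F^-$, by disjoint polygonal arcs in $\operatorname{int}R$. This can be done one cube at a time. Indeed, since $d\ge2$, the cubes and the arcs already drawn do not disconnect $\operatorname{int}R$. Let $Z^\pm$ be the union of $F^\pm$ with its arcs and cubes.
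\end{proof}

\begin{proof}[Proof of Theorem~\ref{levy}]
By Theorem~\ref{exist} we may assume $S=0$. If $\nu$ is finite, then $\EE_1$ is equivalent to the squared $L^2$ norm. A D-subspace is then closed and dense in $L^2$, so it equals $\FF$.

Let $d=1$ and $\int(|y|\wedge1)\nu(dy)<\infty$. Functions with uniformly bounded support and total variation satisfy $\int(v(x+y)-v(x))^2dx\le C(|y|\wedge1)$. So they have uniformly bounded energy. Let $\fF$ be a D-subspace and $a<b$. Take $f\in\fF\cap C_c(\R)$ with $1_{[a,b]}\le f\le1_{[a-\eps,b+\eps]}$, and put
\[
f^*(x)=\min\Big\{\max_{y\le x}f(y),\ \max_{y\ge x}f(y)\Big\}.
\]
This continuous function has total variation $2$. It equals $f$ on a closed set and is constant on each complementary interval. Lemma~\ref{patch}, applied to the form $\fE$ with $\mu=0$, gives $f^*\in\fF$. Letting $\eps\to0$, we get $1_{[a,b]}\in\fF$ by (F2). Each $u\in C_c^\infty(\R)$ is a limit of step functions with bounded support and total variation. Hence $u\in\fF$, and $\fF=\FF$.

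Now suppose that the condition on $\nu$ fails. Let $Q$ be a bounded connected open set, let $g\in L^2(Q)$ have integral zero, and let $\eps>0$. We construct finitely many connected open sets $Q_i$ of diameter less than $\eps$, with disjoint closures contained in $Q$, and $g'\in L^2(\bigcup Q_i)$, such that
\begin{equation}\label{refine}
\int_{Q_i}g'\,dx=0\ \text{ for all }i,\qquad\|g'-g\|_*<\eps .
\end{equation}

Take finitely many closed cubes of a fine grid that lie in $Q$, are connected through common faces, and cover most of $Q$. Shrink each of them slightly about its centre, obtaining cubes $C_i$. After a small change in $L^2$, the function $g$ is carried by $\bigcup C_i$ and still has integral zero. Choose a spanning tree of the adjacency graph of the cubes. For each edge $e$, apply Lemma~\ref{bridge} in the box between the two facing faces, obtaining $\beta_e$ and $Z_e^\pm$. Let $Z_i$ be the union of $C_i$ and the sets $Z_e^\pm$ attached to it. The $Z_i$ are disjoint, compact, connected and small.

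Since $\int g=0$, there are numbers $q_e$ such that $g'=g+\sum q_e\beta_e$ has integral zero over every $Z_i$. These numbers depend only on the integrals $\int_{C_i}g$. So we can choose the $\beta_e$ with $\|\sum q_e\beta_e\|_*$ as small as we wish. Small connected neighbourhoods $Q_i$ of the $Z_i$ give \eqref{refine}.

Start with a ball and a function $g_0\ne0$ on it with integral zero. Apply this construction repeatedly, each time to every set of the previous stage. We obtain nested compact sets $K_j$, each a finite disjoint union of connected sets of diameter less than $2^{-j}$. We also obtain functions $g_j$, carried by $K_j$ and with integral zero over each of these sets, such that
\[
\|g_j-g_{j-1}\|_*<2^{-j-1}\|g_0\|_* .
\]
The set $K=\bigcap K_j$ is compact and totally disconnected, and $g_j$ converges to a nonzero $T\in\FF^*$. A function $v\in\CC_K$ is constant on each component of $K_j$ for large $j$. Hence $T(v)=\lim\int g_jv=0$. Therefore $\FF_K\ne\FF$.
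\end{proof}

\section{Further remarks}\label{S6}

\subsection{Gradient conditions do not suffice}

By \cite{FFY05}, every D-subspace of $H^1(\R)$ is defined by requiring $u'=0$ a.e.\ on some set. One might expect every D-subspace of $H^1(\R^d)$ to be defined by a condition $\nabla u(x)\in V(x)$ a.e., for some field of linear subspaces $V(x)$. This fails for all $d\ge2$.

\begin{example}
Apply Theorems~\ref{exist} and~\ref{levy} to the Cauchy process on $\R^{d-1}$. We get a totally disconnected compact set $K\subset\R^{d-1}$ such that $\CC_K$ is not dense in $H^{1/2}(\R^{d-1})$. The trace map from $H^1(\R^d)$ to $H^{1/2}(\R^{d-1})$ is bounded and onto, and it sends $\CC_{K\times\{0\}}$ into $\CC_K$. So $\FF_{K\times\{0\}}$ is a proper D-subspace of $H^1(\R^d)$. Yet it contains all test functions supported off the null set $K\times\{0\}$, which would force $V(x)=\R^d$ a.e. For $d=2$, sets of this kind are classical \cite{AB50,He74}.
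\end{example}

\subsection{D-extensions and the number of coordinates}

Theorem~\ref{main} assumes no prior relation between the two forms. Read with $\fE$ fixed, it therefore also characterizes the regular Dirichlet extensions of any regular form.

The finiteness criterion in Theorem~\ref{finite} is exact, but we do not claim that the number $2(n+p)+9$ is optimal. For local forms on the line, one locally defined coordinate is enough \cite{LSY}. We have not determined the least number of coordinates for $H^1(\R^d)$. In particular, we do not know whether for $d\ge2$ every D-subspace has a core $C_c^\infty(\R^d)\circ\bs$ with $\bs$ a homeomorphism of $\R^d$.

\begin{thebibliography}{99}

\bibitem{AB50} L. Ahlfors and A. Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. 83 (1950), 101--129.

\bibitem{Ch99} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

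\bibitem{CF12} Z.-Q. Chen and M. Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}, Princeton University Press, 2012.

\bibitem{EB23} S. Eriksson-Bique, \emph{Density of Lipschitz functions in energy}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{FFY05} X. Fang, M. Fukushima and J. Ying, \emph{On regular Dirichlet subspaces of $H^1(I)$ and associated linear diffusions}, Osaka J. Math. 42 (2005), 27--41.

\bibitem{FHY10} X. Fang, P. He and J. Ying, \emph{Dirichlet forms associated with linear diffusions}, Chin. Ann. Math. Ser. B 31 (2010), 507--518.

\bibitem{FF60} H. Federer and W. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

\bibitem{Fu57} B. Fuglede, \emph{Extremal length and functional completion}, Acta Math. 98 (1957), 171--219.

\bibitem{FOT11} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

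\bibitem{He74} L. I. Hedberg, \emph{Removable singularities and condenser capacities}, Ark. Mat. 12 (1974), 181--201.

\bibitem{Hi10} M. Hino, \emph{Energy measures and indices of Dirichlet forms, with applications to derivatives on some fractals}, Proc. Lond. Math. Soc. 100 (2010), 269--302.

\bibitem{HRT13} M. Hinz, M. R\"ockner and A. Teplyaev, \emph{Vector analysis for Dirichlet forms and quasilinear PDE and SPDE on metric measure spaces}, arXiv:1202.0743.

\bibitem{Ke17} D. J. Kelleher, \emph{Differential forms for fractal subspaces and finite energy coordinates}, arXiv:1701.02684.

\bibitem{LSY} L. Li, W. Sun and J. Ying, \emph{Effective intervals and regular Dirichlet subspaces}, arXiv:1805.09499.

\bibitem{LY15} L. Li and J. Ying, \emph{Regular subspaces of Dirichlet forms}, Festschrift Masatoshi Fukushima, World Scientific, 2015, 397--420.

\bibitem{LY19} L. Li and J. Ying, \emph{On symmetric linear diffusions}, Trans. Amer. Math. Soc. 371 (2019).

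\bibitem{LY23} L. Li and J. Ying, \emph{Fukushima subspaces of quasidiffusions}, arXiv:2303.07567.

\bibitem{QYZ} D. Qian, J. Ying and Y. Zheng, \emph{Regular subspaces of symmetric stable processes}, arXiv:2207.09166.

\bibitem{Sa37} S. Saks, \emph{Theory of the Integral}, 2nd ed., Warsaw, 1937.

\end{thebibliography}

\end{document}
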